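\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Collapse in upper cones for the totally $\alpha$-c.a.\ degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\conv}{\!\downarrow}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}

\begin{document}
\maketitle

\begin{abstract}
We show that the Downey--Greenberg hierarchy of totally $\alpha$-c.a.\ degrees collapses in some upper cones, and we determine how far. For powers $\alpha<\beta$ of $\omega$, there is a totally $\alpha$-c.a.\ degree above which every totally $\beta$-c.a.\ degree is totally $\alpha$-c.a.\ if and only if $\beta<\alpha^2$. Indeed, above a single totally $\alpha$-c.a.\ degree, the only levels that occur strictly between $\alpha$ and $\alpha^\omega$ are $\alpha^2,\alpha^3,\ldots$. We also prove that, for $\alpha\leq\beta$, every totally $\alpha$-c.a.\ degree is bounded by a maximal totally $\beta$-c.a.\ degree if and only if $\beta\geq\alpha^\omega$. In particular, some totally $\omega$-c.a.\ degree lies below no maximal totally $\omega^2$-c.a.\ degree. The proofs adapt the ordinal counting used by Anderson and Csima for the bounded jump.
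\end{abstract}

\section{Introduction}

A function computable from the halting set is the limit of a computable sequence of guesses. One way to measure its complexity is to ask how hard it is to bound the number of wrong guesses. In the Ershov hierarchy the bound is an ordinal, which has to decrease whenever the guess changes. A function that can be approximated in this way with ordinals below $\alpha$ is called \emph{$\alpha$-computably approximable}, or $\alpha$-c.a.

A c.e.\ degree is \emph{totally $\alpha$-c.a.}\ if all the functions it computes are $\alpha$-c.a. Downey, Greenberg, and Weber \cite{DGW} showed that the totally $\omega$-c.a.\ degrees are those that bound no critical triple. Downey and Greenberg \cite{DG} developed the full hierarchy and proved that it has a new level exactly at each power of $\omega$. They also proved that each of these levels has maximal elements, and that a maximal element of one level is never maximal in a higher one.

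What does the hierarchy look like above a given degree? Let $\ba$ be totally $\alpha$-c.a.\ and let $\beta>\alpha$ be a power of $\omega$. One can ask whether level $\beta$ still contributes new degrees above $\ba$, or whether the hierarchy \emph{collapses} in this cone. One can also ask whether $\ba$ is bounded by a maximal totally $\beta$-c.a.\ degree.

Arthur, Downey, and Greenberg \cite{ADG} studied both questions. They proved that $\ba$ is bounded by a maximal totally $\beta$-c.a.\ degree when $\beta\geq\alpha^\omega$, and that some totally $\omega$-c.a.\ degree is bounded by no maximal totally $\omega$-c.a.\ degree. They also showed that above every totally $\omega$-c.a.\ degree there is a totally $\omega^4$-c.a.\ degree that is not totally $\omega$-c.a. They left open whether collapse ever occurs, and whether maximal degrees can always be found when $\alpha<\beta<\alpha^\omega$. Hammatt \cite{Hammatt} later proved that a maximal totally $\omega^2$-c.a.\ degree above a given totally $\omega$-c.a.\ degree cannot be found uniformly.

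In this paper we answer both questions. For each power $\alpha$ of $\omega$, we build a totally $\alpha$-c.a.\ degree above which every level below $\alpha^{m+1}$ collapses to level $\alpha^m$, for all $m\geq1$. With $\alpha=\omega^2$, for instance, the levels $\omega^3,\omega^5,\omega^7,\ldots$ all disappear. The same degree is bounded by no maximal totally $\beta$-c.a.\ degree with $\alpha\leq\beta<\alpha^\omega$. Thus the bound of \cite{ADG} is optimal for every $\alpha$, and the degree sought in \cite{Hammatt} need not exist at all. We then show that level $\alpha^2$ never collapses to level $\alpha$, and that no level disappears above a totally $\omega$-c.a.\ degree.

The method comes from the work of Anderson and Csima \cite{AC} on the bounded jump. They prove that the bounded jump of an $\omega^k$-c.e.\ set is $\omega^{k+1}$-c.e.\ by keeping two counts. The leading coefficient of their ordinal counts the changes in the bound on the use. While that bound is fixed, a commutative sum of ordinals counts the changes in the oracle. Their inversion theorem runs the count in reverse: a drop in the leading coefficient calls for a new marker, and the marker absorbs the drops in the other coefficient. We write ordinals in base $\alpha$, give each digit its own marker, and collect all the digits charged to one marker in a commutative sum. When the leading digit has a fixed bound below $\alpha$, it is absorbed by this sum. That saving produces the collapse.

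We borrow two other techniques. Section \ref{sec:max} uses the coding strategy from the Sacks density theorem \cite{Sacks}. Section \ref{sec:limits} carries out the maximal degree construction of \cite{DG} above a given degree, as was done in \cite{ADG}, and keeps track of the exact ordinal bound. We also recall a nonuniform proof that level $\omega^2$ never collapses to level $\omega$ being attributed to Ko. We know of no written account, but we claim no priority for that special case.

\section{Notation}

Our notation is that of Soare \cite{Soare}. A computation that converges at stage $s$ has value and use less than $s$. A computation with use $u$ queries only numbers less than $u$; for an oracle $X\oplus Y$ this refers to the queries made to $X$ and to $Y$. It is \emph{$X$-correct} if no number below its use enters $X$ later, and \emph{correct} if this holds for the whole oracle.

We assume that whenever $\Phi_i^X(y)$ converges at some stage, so does $\Phi_i^X(y')$ for each $y'<y$, with no greater use. No total function is lost, and the domain of $\Phi_i^X$ is always an initial segment of $\omega$. We code tuples with Cantor's pairing function, which is increasing in each argument. A function $T$ \emph{dominates} $f$ if $f(x)\leq T(x)$ for almost all $x$.

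Given enumerations of finitely many c.e.\ sets, call a stage $s$ \emph{true} if the following holds for all $u$: if no number below $u$ enters any of the sets at stage $s$, then none enters later. There are infinitely many true stages. (Consider the stage at which the least number still to be enumerated appears.)

All ordinals are below $\varepsilon_0$ and are given in Cantor normal form. A \emph{power of $\omega$} is an ordinal $\omega^\gamma$ with $\gamma>0$. As in \cite{AC}, we write $+_c$ for the commutative (natural) sum. It is strictly increasing in each argument, and the ordinals below a power of $\omega$ are closed under it.

\begin{definition}
A \emph{$\beta$-approximation} is a pair of computable functions $g(x,s)\in\omega$ and $o(x,s)<\beta$ such that $o(x,s+1)\leq o(x,s)$, with strict inequality whenever $g(x,s+1)\neq g(x,s)$. The function $\lim_s g(x,s)$ is then \emph{$\beta$-c.a.} A c.e.\ set, or its degree, is \emph{totally $\beta$-c.a.}\ if every function it computes is $\beta$-c.a. For a power $\beta$ of $\omega$, it is \emph{properly} totally $\beta$-c.a.\ if in addition it is not totally $\gamma$-c.a.\ for any smaller power $\gamma$ of $\omega$.
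\end{definition}

All degrees in this paper are c.e. Uniformly in $\beta>0$ there is a computable list of $(\beta+1)$-approximations $(g,o)$, each with $o(x,0)=\beta$ and $g(x,s)\leq s$, such that every $\beta$-c.a.\ function is the limit of a listed pair with $\lim_s o(x,s)<\beta$ for all $x$. To obtain it, run each pair of partial computable functions slowly, and keep the old values while waiting or once a rule has been broken. We call this the \emph{standard list} for $\beta$.

\begin{lemma}\label{dom}
Let $C$ be c.e. If one $\beta$-c.a.\ function $T$ dominates all $C$-computable functions, then $C$ is totally $\beta$-c.a.
\end{lemma}
\begin{proof}
Let $f=\Phi_i^C$ be total. The first stage at which $\Phi_i^C(x)$ has a correct computation is a $C$-computable function of $x$. Hence $f(x)=\Phi_i^C(x)[T(x)]$ for almost all $x$. So $f(x)$ is a computable function of $x$ and $T(x)$, and the ordinals that work for $T$ work for $f$.
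\end{proof}

The next lemma is the two-part count of \cite{AC} in general form.

\begin{lemma}\label{prod}
If $h$ is $\alpha$-c.a.\ and $k$ is $\beta$-c.a., then $y\mapsto h(\la y,k(y)\ra)$ is $\alpha\beta$-c.a.
\end{lemma}
\begin{proof}
Let $(g,o)$ and $(g',o')$ approximate $h$ and $k$, and put $z_s=\la y,g'(y,s)\ra$. At stage $s$ guess $g(z_s,s)$, with ordinal $\alpha\cdot o'(y,s)+o(z_s,s)$. If $o'$ drops, so does this ordinal. If not, $z_s$ is unchanged and $o$ pays for any change in the guess.
\end{proof}

We quote one result, which is needed only in Section \ref{sec:limits}.

\begin{theorem}[Downey and Greenberg \cite{DG}]\label{step}
Let $\beta$ be a power of $\omega$. Every totally $\beta$-c.a.\ degree lies strictly below a totally $\beta\omega$-c.a.\ degree.
\end{theorem}

\section{The marker construction}\label{sec:con}

Fix a power $\alpha$ of $\omega$. We build a c.e.\ set $A$ together with $\alpha^m$-c.a.\ functions $T_m$, for $m\geq1$. Our aim is for $T_m$ to dominate everything computable from a c.e.\ set $C\geq_T A$, provided that $C$ is totally $\alpha^m\kappa$-c.a.\ for some $\kappa<\alpha$.

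The construction has levels $j\num$, each with a marker $n_j$. To test $C$, we build a function computable from $A\oplus C$. Its value on a follower of level $j$ depends on a $C$-computation below $n_j$, and on $A$ up to $n_{j+m}$. While $n_{j+m}$ stays in place we can change this value, and so force any approximation to lower its ordinal. When the $k$-th digit of the ordinal drops, we enumerate $n_{j+k}$. An approximation can survive only if $n_{j+m}$ is moved without being enumerated, after the $C$-computation has settled. The function $T_m$ will record the last such move.

Fix an effective list of all tuples $(C_e,\Lambda_e,m_e,\kappa_e,g_e,o_e)$ in which $C_e$ is a c.e.\ set and $\Lambda_e$ is a functional (both given by indices), $m_e\geq1$, $0<\kappa_e<\alpha$, and $(g_e,o_e)$ is on the standard list for $\alpha^{m_e}\kappa_e$. An ordinal $\xi\leq\alpha^m\kappa$, where $\kappa<\alpha$, has a unique expansion
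$$\xi=\alpha^m\delta_0+\alpha^{m-1}\delta_1+\cdots+\delta_m$$
with all $\delta_k<\alpha$. We call $\delta_k$ its \emph{$k$-th digit}. The digits can be computed from $\xi$, and they order these ordinals lexicographically.

We begin with $n_j=\la0,j\ra$, and we put $n_{-1}=0$. Every level is \emph{restarted} at stage $0$. When level $j$ is restarted at stage $s$, it discards what it had and receives the following.
\begin{enumerate}
\item An unused \emph{flag} $i$ for each $i<j$.
\item An unused \emph{token} $(d,t)$ for each $d\leq j$ and $t<2^{n_{j-1}}$.
\item A \emph{team}, consisting of one \emph{follower} $\la e,j,s\ra$ for each $e\leq j$.
\end{enumerate}
Flags protect $A$-computations. Tokens are needed only in Section \ref{sec:max}. Like the bounded quantifier in the definition of the bounded jump, they let a level wait for finitely many values of partial computable functions.

When a team is replaced, its followers are \emph{retired} and take no further part. A follower $x$ of level $j$ for $e$ carries an ordinal $\hat o(x)$, which starts as $o_e(x,0)=\alpha^{m_e}\kappa_e$. For $k\leq m_e$, the $k$-th digit of $\hat o(x)$ is \emph{charged} to level $j+k$.

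A follower is \emph{undefined} when appointed. While it is \emph{defined}, it has a value $v(x)$, a use $u(x)$, and a bound $a(x)$. It is \emph{armed} if it is defined and $a(x)$ equals the current value of $n_{j+m_e}$.

\medskip
\emph{Stage $s\geq1$:}

\emph{Step 1:} Consider each follower $x$ of each level $j\leq s$, and say that $x$ is a follower for $e$. If $x$ is defined and $C_e$ has changed below $u(x)$ since then, make $x$ undefined. Next, if $x$ is undefined and $\Lambda_e^{C_e}(p)[s]\conv$ for all $p<n_j$, define $x$. Let $v(x)=s$, let $u(x)$ be the use of these computations, and let $a(x)=n_{j+m_e}$.

\emph{Step 2:} A level $j\leq s$ \emph{requires attention} if one of the following holds.

(a) It has an unused flag $i$ such that $\Phi_i^A(y)[s]\conv$ for all $y<n_{j-1}$.

(b) It has an unused token $(d,t)$ such that $\varphi_{d,s}(t)\conv$.

(c) There is an armed follower $x$, for some $e$, such that $o_e(x,s)<\hat o(x)$ and the first digit in which these ordinals differ is charged to level $j$.

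If no level requires attention, end the stage. Otherwise take the least such $j$ and the first reason for it. We say that an \emph{event} occurs at level $j$.

In case (a) the event is a \emph{lift}. Mark the flag as used, and replace the team of level $j$ by the followers $\la e,j,s\ra$ for $e\leq j$.

In cases (b) and (c) the event is an \emph{enumeration}. Mark the token as used, or set $\hat o(x)=o_e(x,s)$, as appropriate. Put $n_j$ into $A$, and make every follower $x'$ with $a(x')\geq n_j$ undefined.

In all cases, finish by moving $n_k$ to $\la s,k\ra$ for every $k\geq j$ and restarting every level above $j$. This ends stage $s$.

\medskip
At all times $n_0<n_1<\cdots$ and $n_j\geq j$. A marker that moves at stage $s$ is at least $s$ from then on, and no position is ever reused. Level $j\geq1$ is restarted exactly when $n_{j-1}$ moves.

At any moment, let $U_j$ be the commutative sum of
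\begin{enumerate}
\item all digits of current followers that are charged to level $j$,
\item the number of unused tokens of level $j$, and
\item one copy of $1+_c\kappa_0+_c\cdots+_c\kappa_j$ for each unused flag of level $j$.
\end{enumerate}
Only followers of levels up to $j$ contribute, so the sum is finite and $U_j<\alpha$.

\begin{lemma}\label{pot}
An event at level $j$ strictly decreases $U_j$ and leaves $U_i$ unchanged for $i<j$. Each level has finitely many events, and requires attention at only finitely many stages.
\end{lemma}
\begin{proof}
Restarting the levels above $j$ affects only $U_k$ with $k>j$. In case (a), the new team adds the leading digits $\kappa_0,\ldots,\kappa_j$ to $U_j$, and the flag that was used removes more than this. The other digits of the old and new teams are charged to higher levels. In case (b), a token is removed. In case (c), the digit of $\hat o(x)$ charged to level $j$ drops, the earlier digits are unchanged, and the later ones are charged to higher levels.

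By induction on $j$, the levels below $j$ have a last event. After it $U_j$ never increases, so level $j$ has finitely many events. Whenever level $j$ requires attention, an event occurs at some level up to $j$.
\end{proof}

Let $n(j)$ be the final position of $n_j$. Let $L_j[s]$ be the last stage up to $s$ at which level $j$ was restarted or had a lift, and let $L(j)=\lim_s L_j[s]$. Then $L(j)\leq n(j)$.

\begin{definition}
The \emph{level} $j(p)$ of a number $p$ is the least $j$ with $p<n(j)$. For $m\geq1$ we let $T_m(p)=L(j(p)+m)$.
\end{definition}

Since $j(p)\leq p+1$, we have
\begin{equation}\label{Tbound}
T_m(p)\leq n(j(p)+m)\leq n(p+m+1).
\end{equation}

\begin{lemma}\label{Tm}
The function $T_m$ is $\alpha^m$-c.a.
\end{lemma}
\begin{proof}
Fix $p$. We start the approximation at the end of stage $p+1$. Let $j_s$ be the least $j$ such that $p<n_j$ at the end of stage $s$. An event at level $i$ at a stage $s>p$ moves $n_i$ above $p$, so $j_s=\min(j_{s-1},i)$.

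Our guess at stage $s$ is $L_{j_s+m}[s]$. It can change only through an event at a level below $j_{s-1}+m$, or through a lift at level $j_{s-1}+m$. With $j=j_s$, and all values taken at the end of stage $s$, put
$$R_s=\alpha^{m-1}(U_0+_c\cdots+_cU_j)+\alpha^{m-2}U_{j+1}+\cdots+U_{j+m-1}.$$
For $m=1$ only the first term is present. We have $R_s<\alpha^m$.

Suppose an event occurs at level $i$ at stage $s$, and apply Lemma \ref{pot}. If $i\leq j_{s-1}$, then $j_s=i$ and the leading coefficient of $R$ drops. If $j_{s-1}<i<j_{s-1}+m$, then the coefficient $U_i$ drops and the earlier ones are unchanged. If $i\geq j_{s-1}+m$, then $R$ is unchanged.

Let $F_s$ be the number of unused flags of level $j_s+m$, and let $c=p+m+2$. Then $F_s<c$. While $R$ is unchanged, level $j_s+m$ is not restarted, so $F_s$ does not increase, and it drops with each lift at that level. Hence the ordinal $c\cdot R_s+F_s$ never increases, and it drops whenever the guess changes. It is less than $c\cdot\alpha^m=\alpha^m$.
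\end{proof}

\begin{lemma}\label{Atot}
The function $T_1$ dominates every $A$-computable function. Hence $A$ is totally $\alpha$-c.a.
\end{lemma}
\begin{proof}
Let $f=\Phi_i^A$ be total and let $j\geq i$. After the last restart of level $j+1$ we have $n_j=n(j)$, and there are no more events at levels up to $j$. Flag $i$ of level $j+1$ is then used at some stage $s$, since otherwise that level would require attention forever. We have $s\leq L(j+1)$.

At stage $s$, the computations $\Phi_i^A(y)$ for $y<n(j)$ converge with use less than $s$. From then on all markers of levels above $j$ are at least $s$, so these computations are correct. Thus $f(y)<L(j+1)$ for $y<n(j)$. So $f(p)\leq T_1(p)$ whenever $j(p)\geq i$. The last statement follows from Lemmas \ref{dom} and \ref{Tm}.
\end{proof}

\begin{lemma}\label{token}
Let $j\geq1$, $d\leq j$, and $t<2^{n(j-1)}$. If $\varphi_d(t)\conv$, then $\varphi_d(t)<n(j)$.
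\end{lemma}
\begin{proof}
Level $j$ receives the token $(d,t)$ at its last restart, and by Lemma \ref{pot} uses it at some later stage $s$. Then $\varphi_d(t)<s\leq n(j)$.
\end{proof}

\section{Collapse}

We continue with the same $\alpha$ and $A$, and we let $\ba_\alpha$ be the degree of $A$.

\begin{theorem}\label{collapse}
The degree $\ba_\alpha$ is totally $\alpha$-c.a. For all $m\geq1$ and $\beta<\alpha^{m+1}$, every totally $\beta$-c.a.\ degree above $\ba_\alpha$ is totally $\alpha^m$-c.a.
\end{theorem}

Any such $\beta$ is at most $\alpha^m\kappa$ for some $\kappa$ with $0<\kappa<\alpha$. So, by Lemmas \ref{dom}, \ref{Tm}, and \ref{Atot}, it is enough to prove the following.

\begin{lemma}\label{key}
Let $m\geq1$ and $0<\kappa<\alpha$, and let $C\geq_TA$ be a totally $\alpha^m\kappa$-c.a.\ c.e.\ set. Then $T_m$ dominates every $C$-computable function.
\end{lemma}
\begin{proof}
Let $f=\Lambda^C$ be total, and fix indices for $C$ and $\Lambda$. Call $e$ \emph{relevant} if $C_e$ and $\Lambda_e$ are given by these indices.

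Suppose $x$ is a follower of level $j$ for a relevant $e$, and is never retired. We always have $a(x)\leq n(j+m_e)$, so enumerations into $A$ make $x$ undefined only finitely often. The computations $\Lambda^C(p)$ for $p<n(j)$ eventually settle. Hence $x$ is eventually defined forever.

If $x$ is a follower for a relevant $e$ and is ever defined, let $F(x)$ be the last value $v(x)$ that it receives. Otherwise let $F(x)=0$. We can decide whether $\la e,j,s\ra$ is ever a follower by running the construction to stage $s$. If $x$ is a follower for a relevant $e$, we can use $A\oplus C$ to find a stage at which either $x$ has been retired, or $x$ is defined, $A$ has settled up to $a(x)$, and $C$ has settled below $u(x)$. After that stage $x$ receives no new value. Thus $F\leq_TA\oplus C\equiv_TC$.

It follows that $F$ is $\alpha^m\kappa$-c.a. Choose a relevant $e$ with $m_e=m$, $\kappa_e=\kappa$, and $\lim_sg_e(x,s)=F(x)$ for all $x$. Let $j\geq e$, and let $x$ be the final follower of level $j$ for $e$. Then $v=F(x)$ is the stage at which $x$ is defined for the last time.

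The marker $n_j$ does not move after Step 1 of stage $v$. Indeed, a lift or restart would retire $x$, and an enumeration of $n_j$ would make $x$ undefined. Since $x$ stays defined, the computations seen at stage $v$ are correct. Therefore
\begin{equation}\label{fv}
f(p)<v\quad\text{for all }p<n(j).
\end{equation}

We claim that $x$ does not stay armed forever. The final value of $\hat o(x)$ is $o_e(x,s_0)$, where $s_0$ is the last stage at which we act for $x$ in case (c), or $s_0=0$ if there is none. Such an action enumerates a marker that is at most $n_{j+m}=a(x)$, and so makes $x$ undefined. Hence $s_0<v$, and
$$g_e(x,s_0)\leq s_0<v=F(x).$$
So $g_e(x,\cdot)$ changes after stage $s_0$, and $o_e(x,s)<\hat o(x)$ for all large $s$. If $x$ stayed armed, one of the levels $j,\ldots,j+m$ would require attention at every large stage. This contradicts Lemma \ref{pot}.

Thus $n_{j+m}$ moves at some stage from $v$ onward. The first such move is not an enumeration at level $j+m$, since that would make $x$ undefined. It is therefore a lift or a restart of level $j+m$, and so $v\leq L(j+m)$. By (\ref{fv}), $f(p)\leq T_m(p)$ whenever $j(p)\geq e$.
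\end{proof}

\section{Maximal degrees}\label{sec:max}

We next show that there is always room to move up within a level above $\ba_\alpha$. When $\alpha\geq\omega^2$ this could be deduced from Theorems \ref{step} and \ref{collapse}. When $\alpha=\omega$ the collapse is vacuous and another argument is needed. The proof below covers every $\alpha$.

\begin{theorem}\label{nomax}
Let $m\geq1$. Every totally $\alpha^m$-c.a.\ degree above $\ba_\alpha$ lies strictly below another totally $\alpha^m$-c.a.\ degree.
\end{theorem}

For the proof, we take a set $C$ in the given degree and build $B\not\leq_TC$ by coding the lifts into $B$. If $C$ computed $B$, it would compute the final markers, which grow too fast. Coding a lift of level $j$ will respect the computations below $n_{j-1}$. The tokens guarantee that this coding is over by stage $n(j)$, which keeps $C\oplus B$ under the control of $T_m$.

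\begin{proof}
Let $C\geq_TA$ be c.e.\ and totally $\alpha^m$-c.a. By Lemma \ref{key}, $T_m$ dominates every $C$-computable function. We enumerate $B$ while watching the construction of $A$. That construction is fixed and computable, and we do not alter it.

Let $l_e(s)$ be the largest $l\leq s$ such that, for all $z<l$, we have $\Phi_e^C(z)=B(z)\,[s]$ with use at most $n_{z+m+1}[s]$. Stage $s$ is \emph{$e$-expansionary} if $l_e(s)$ exceeds all earlier values of $l_e$.

If there are infinitely many $e$-expansionary stages, then $B=\Phi_e^C$, because the use on input $z$ is bounded by $n(z+m+1)$. Conversely, suppose $B\leq_TC$. The use of the reduction is dominated by $T_m$. By (\ref{Tbound}), after changing the reduction on finitely many inputs we obtain an $e$ with infinitely many $e$-expansionary stages.

A \emph{job} of level $j$ for $e$ is a tuple $(e,j,r,k)$ with $e\leq j$ and $1\leq k\leq j$. It becomes \emph{due} when level $j$ has its $k$-th lift during the period in which $n_{j-1}=r$. It is \emph{cancelled} when that period ends. Only finitely many jobs of each level ever become due.

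Assign pairwise disjoint, uniformly computable, infinite sets of numbers to the jobs. For a given job, let $b(u)$ be the least number in its set that is at least $u$. The job \emph{guards} the computations $\Phi_i^{C\oplus B}(y)$ with $i\leq e$ and $y<r$. During stage $s$, a computation is \emph{standing} if it converged at the end of stage $s-1$ and no number below its use has entered $C$ or $B$ since.

\medskip
\emph{Stage $s$:} Run stage $s$ of the construction of $A$ and of the enumeration of $C$.

\emph{Step 1:} For each $e$ such that $s$ is $e$-expansionary, \emph{start} each job for $e$ that is due and has been neither started nor cancelled. The job \emph{selects} $b(0)$, and also $b(u)$ for the use $u$ of each standing computation that it guards.

\emph{Step 2:} A number selected by a job is \emph{blocked} if it is below the use of a standing computation that the job guards. As long as some uncancelled job has a selected number that is neither blocked nor in $B$, put the least such number into $B$.

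\medskip
Only finitely many numbers have been selected by stage $s$, so Step 2 terminates.

\begin{lemma}\label{early}
For almost all $j$, no job of level $j$ puts a number into $B$ after stage $n(j)$.
\end{lemma}
\begin{proof}
A job $(e,j,r,k)$ selects at most $(e+1)r+1$ numbers. Give the $q$-th of them the name $\la e,j,r,k,q\ra$. If the job is ever due, then $e,k\leq j\leq r+1$, so its names are bounded by a fixed polynomial in $r$. Hence they are less than $2^r$ once $j$ is large.

Let $\varphi_d$ send the name of a selected number to the stage at which that number enters $B$, if it does. Let $j\geq d$ be large. For jobs with $r=n(j-1)$, the claim follows from Lemma \ref{token}. Any other job of level $j$ that becomes due is cancelled by stage $n(j-1)$.
\end{proof}

\begin{lemma}\label{finexp}
For each $e$ there are only finitely many $e$-expansionary stages. Hence $B\not\leq_TC$, and the jobs for $e$ put only finitely many numbers into $B$.
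\end{lemma}
\begin{proof}
Suppose there are infinitely many, so that $B\leq_TC$. For $i\leq e$, let $N_i\leq\omega$ be the domain of $\Phi_i^{C\oplus B}$. Using these finitely many parameters, we show how $C$ computes $n(j)$ from $r=n(j-1)$, for $j>e$.

Find a stage $s_0$ by the end of which $n_{j-1}=r$ and all of the $\Phi_i^{C\oplus B}(y)$ with $i\leq e$ and $y<\min(r,N_i)$ have correct computations. Let $u$ be the largest of their uses, or $0$ if there are none. Fix $k$ with $1\leq k\leq j$. We claim that the job $(e,j,r,k)$ ever becomes due if and only if either it is due by stage $s_0$ or its number $b(u)$ is in $B$.

A job that is never due puts nothing into $B$. So suppose the job becomes due after stage $s_0$. It is never cancelled, so it is started, and it selects $b(u)$. Consider a later true stage for $C$ and $B$. Every computation still standing when Step 2 of that stage ends is correct, and so has use at most $u$ if the job guards it. Then $b(u)$ is not blocked, so it is in $B$. This proves the claim.

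Thus $C$ computes the number of lifts that level $j$ has after its last restart, and can find $L(j)$ by waiting for them. After stage $L(j)$, the marker $n_j$ moves only when it is put into $A$. Since $A\leq_TC$, we can find its final position.

So the function $j\mapsto n(j)$ is $C$-computable, and hence so is $p\mapsto n(j(p)+m)+1$. By (\ref{Tbound}) the latter is everywhere greater than $T_m$, a contradiction.
\end{proof}

\begin{lemma}
The function $T_m$ dominates every $(C\oplus B)$-computable function.
\end{lemma}
\begin{proof}
Let $f=\Phi_i^{C\oplus B}$ be total. Choose a stage $s_0$ after which nothing is put into $B$ by a job for any $e<i$, or by a job of any of the finitely many levels for which Lemma \ref{early} fails. Let $H(q)$ be the least stage $s>\max(s_0,q)$ at the end of which $\Phi_i^{C\oplus B}(q)$ converges by a $C$-correct computation. Then $H$ is total and $C$-computable.

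Let $j\geq1$ and $q=n(j)-1$, so that $j(q)=j$ and $H(q)\geq n(j)$. After stage $H(q)$, no job of level up to $j$ puts a number into $B$. Any job $(e,j',r,k)$ that does so therefore has $j'>j$ and $e\geq i$. As it is uncancelled, it has $r\geq n(j)>q$, so it guards $\Phi_i^{C\oplus B}(q)$. The first number to enter $B$ below the use of the computation found at stage $H(q)$ would then have been blocked. So that computation is correct, as are the computations on smaller inputs.

Hence, for large $j$ and every $p$ of level $j$,
$$f(p)<H(q)\leq T_m(q)=T_m(p).\qedhere$$
\end{proof}

By Lemmas \ref{dom} and \ref{Tm}, $C\oplus B$ is totally $\alpha^m$-c.a. By Lemma \ref{finexp}, $C<_TC\oplus B$.
\end{proof}

\begin{cor}\label{nomaxcor}
If $\alpha\leq\beta<\alpha^\omega$, then no maximal totally $\beta$-c.a.\ degree lies above $\ba_\alpha$.
\end{cor}
\begin{proof}
Choose $m\geq1$ with $\alpha^m\leq\beta<\alpha^{m+1}$. Above $\ba_\alpha$, the totally $\beta$-c.a.\ degrees are exactly the totally $\alpha^m$-c.a.\ degrees, by Theorem \ref{collapse}. Now apply Theorem \ref{nomax}.
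\end{proof}

\section{Limits on collapse}\label{sec:limits}

We now show that the gaps above $\ba_\alpha$ are as wide as they can be. The case $\beta\geq\alpha^\omega$ of the next theorem is due to Arthur, Downey, and Greenberg \cite{ADG}. We need the bound $\alpha\beta$ for smaller $\beta$ too, so we give a full proof.

\begin{theorem}\label{upper}
Let $\alpha$ and $\beta$ be powers of $\omega$, and let $\ba$ be any totally $\alpha$-c.a.\ degree. There is a totally $\alpha\beta$-c.a.\ degree $\bd\geq\ba$ such that no degree strictly above $\bd$ is totally $\beta$-c.a.
\end{theorem}

For the proof, we build a set $D$. A follower waits until an approximation commits to an ordinal below $\beta$, and then waits for permission from a c.e.\ set $V$. Once permitted, it uses $D$ to defeat the approximation, unless an older computation is in its way. If that happens to every permitted follower, then $V$ is computable from $D$ and $\ba$.

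\begin{proof}
In this proof, $A$ is any c.e.\ set in $\ba$. List all triples $(V_e,g_e,o_e)$ in which $V_e$ is a c.e.\ set, given by an index, and $(g_e,o_e)$ is on the standard list for $\beta$. Let $D^{[e]}$ be the set of elements of $D$ of the form $\la e,z\ra$, and let $D^{[<e]}=\bigcup_{i<e}D^{[i]}$.

The \emph{followers} for $e$ are the numbers $x=\la e,q\ra$. Let $\theta(x)$ be the least $s\geq x$ with $o_e(x,s)<\beta$, if there is one. From that stage on, $x$ carries an ordinal $\hat o(x)$, which starts as $o_e(x,\theta(x))$. The follower \emph{guards} the computations $\Phi_i^{A\oplus D}(y)$ with $i\leq e$ and $y<\theta(x)$.

When $x$ \emph{receives a marker} at stage $s$, we assign it an unused number $\la e,z\ra>s$ and set $\hat o(x)=o_e(x,s)$. A follower with a marker is \emph{content} at stage $s$ if $o_e(x,s)=\hat o(x)$, and \emph{restless} otherwise.

Suppose that at the end of stage $r$ the marker of $x$ is $b$, and a computation guarded by $x$ converges with use $u>b$. This computation \emph{blocks} $b$ from then on, until a number below $u$ enters $A$ or $D^{[<e]}$. If no such number ever enters, the block is \emph{permanent}.

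\medskip
\emph{Stage $s$:} Run stage $s$ of the enumeration of $A$. Then carry out the following steps for $e=0,\ldots,s$ in turn.

\emph{Step 1:} If $q$ enters $V_e$ at stage $s$ and $\theta(\la e,q\ra)<s$, then $\la e,q\ra$ receives its first marker.

\emph{Step 2:} Find the restless followers $x$ for $e$ such that the marker of $x$ is not blocked and no smaller follower for $e$ is content. Each of them \emph{acts}: it puts its marker into $D$ and receives a new one.

\medskip
Each action lowers $\hat o(x)$, so each follower acts finitely often. For each $y$, the set of followers with $\theta(x)\leq y$ is finite and can be computed from $y$.

\begin{lemma}\label{protect}
Suppose $\Phi_i^{A\oplus D}(y)$ converges at the end of stage $r$ by a computation that is $A$-correct and $D^{[<i]}$-correct. If no follower with $\theta(x)\leq y$ acts after stage $r$, then the computation is correct.
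\end{lemma}
\begin{proof}
If not, let $b$ be the first number to enter $D$ below its use after stage $r$. Then $b$ is the marker of a follower $x$ for some $e\geq i$, with $\theta(x)>y$. So $x$ guards the computation. Since $b<r$, it was already the marker of $x$ at the end of stage $r$. Hence $b$ was blocked when it entered $D$, which is impossible.
\end{proof}

\begin{lemma}\label{columns}
If no follower for $e$ is content at all large stages, then every marker of a follower for $e$ either enters $D$ or has a permanent block. In all cases $D^{[e]}\leq_TA$.
\end{lemma}
\begin{proof}
A follower that receives a marker is either content at all large stages or restless at all large stages. If some follower for $e$ is content at all large stages, then eventually only smaller followers for $e$ can act, and $D^{[e]}$ is finite.

Suppose none is, and let $b$ be a marker that never enters $D$. At all large stages its follower is restless and no smaller follower for $e$ is content. So $b$ is blocked at all large stages. A block that is in force at Step 2 of a true stage for $A$ and $D^{[<e]}$ is permanent.

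In this case $D^{[e]}$ is computable from $A\oplus D^{[<e]}$. A number $b$ that has not become a marker by stage $b$ is not in $D$. For a marker, we wait until it enters $D$ or has a permanent block. The lemma follows by induction on $e$.
\end{proof}

\begin{lemma}
The set $A\oplus D$ is totally $\alpha\beta$-c.a.
\end{lemma}
\begin{proof}
Let $f=\Phi_i^{A\oplus D}$ be total. Let $k(y)$ be the last stage at which a follower with $\theta(x)\leq y$ acts, or $0$ if there is none. Then $k$ is $\beta$-c.a.: from stage $y$ on, use the commutative sum of the ordinals $\hat o(x)$ of these followers.

Let $h(\la y,t\ra)$ be the value of the first computation $\Phi_i^{A\oplus D}(y)$, at the end of a stage $r\geq t$, that is $A$-correct and $D^{[<i]}$-correct. The function $h$ is total. By Lemma \ref{columns} it is $A$-computable, and hence $\alpha$-c.a. By Lemma \ref{protect}, $f(y)=h(\la y,k(y)\ra)$. Now apply Lemma \ref{prod}.
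\end{proof}

\begin{lemma}
If $V$ is c.e.\ and $A\oplus D\oplus V$ is totally $\beta$-c.a., then $V\leq_TA\oplus D$.
\end{lemma}
\begin{proof}
Fix an index for $V$, and call $e$ \emph{relevant} if $V_e$ is given by this index. If $x$ is a follower for a relevant $e$ and receives its last marker at stage $s$, let $F(x)=s+1$. For all other $x$ let $F(x)=0$. The set $V$ tells us whether such a follower ever receives a marker, and $D$ tells us which marker is the last. So $F\leq_TD\oplus V$, and $F$ is $\beta$-c.a.

Choose a relevant $e$ such that $g_e$ converges to $F$ and $\theta(x)$ exists for every follower $x$ for $e$. If such a follower receives its last marker at stage $s$, then $g_e(x,s)\leq s<F(x)$. So $o_e(x,\cdot)$ drops after stage $s$, and $x$ is eventually restless. By Lemma \ref{columns}, its last marker has a permanent block.

For $i\leq e$, let $N_i\leq\omega$ be the domain of $\Phi_i^{A\oplus D}$. Choose $s_0$ such that, for each finite $N_i$, no follower with $\theta(x)\leq N_i$ acts after stage $s_0$. Given $q$, let $x=\la e,q\ra$. Use $A\oplus D$ to find a stage $t>\max(s_0,\theta(x))$ by the end of which all of the $\Phi_i^{A\oplus D}(y)$ with $i\leq e$ and $y<\min(\theta(x),N_i)$ have correct computations.

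Suppose $q$ enters $V$ after stage $t$. Then $x$ has a last marker $b>t$. It is permanently blocked by some computation $\Phi_i^{A\oplus D}(y)$, with $i\leq e$ and $y<\theta(x)$, seen at a stage $r>t$. The use of this computation exceeds $t$, so $y\geq N_i$. Hence $\Phi_i^{A\oplus D}(N_i)$ also converges at the end of stage $r$, by a computation that is $A$-correct and $D^{[<i]}$-correct. By Lemma \ref{protect} it is correct, contrary to the definition of $N_i$.

Thus $q\in V$ if and only if $q$ has entered $V$ by stage $t$.
\end{proof}

The degree $\bd$ of $A\oplus D$ is as required.
\end{proof}

Write $\alpha=\omega^\gamma$ and $\beta=\omega^\delta$. We have $\gamma+\delta=\delta$ exactly when $\delta\geq\gamma\omega$. So $\alpha\beta=\beta$ if $\beta\geq\alpha^\omega$, and $\alpha\beta\geq\beta\omega$ otherwise.

\begin{cor}\label{gap}
Let $\alpha$ and $\beta$ be powers of $\omega$, and let $\ba$ be totally $\alpha$-c.a.
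\begin{enumerate}
\item If $\beta<\alpha^\omega$, then some degree above $\ba$ is totally $\alpha\beta$-c.a.\ but not totally $\beta$-c.a.
\item \textup{(\cite{ADG})} If $\beta\geq\alpha^\omega$, then some degree above $\ba$ is maximal totally $\beta$-c.a.\ and properly totally $\beta$-c.a.
\end{enumerate}
\end{cor}
\begin{proof}
Take $\bd$ from Theorem \ref{upper}. For the first part, we are done if $\bd$ is not totally $\beta$-c.a. If it is, Theorem \ref{step} gives a totally $\beta\omega$-c.a.\ degree $\bc>\bd$. Then $\bc$ is totally $\alpha\beta$-c.a., and by the choice of $\bd$ it is not totally $\beta$-c.a.

For the second part, $\bd$ is totally $\beta$-c.a., and so it is maximal. If it were totally $\beta'$-c.a.\ for a power $\beta'<\beta$ of $\omega$, then Theorem \ref{step} would contradict its maximality.
\end{proof}

We can now answer the two questions from the introduction.

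\begin{theorem}\label{main}
Let $\alpha\leq\beta$ be powers of $\omega$.
\begin{enumerate}
\item There is a totally $\alpha$-c.a.\ degree above which every totally $\beta$-c.a.\ degree is totally $\alpha$-c.a.\ if and only if $\beta<\alpha^2$.
\item Every totally $\alpha$-c.a.\ degree is bounded by a maximal totally $\beta$-c.a.\ degree if and only if $\beta\geq\alpha^\omega$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\beta<\alpha^2$, then $\ba_\alpha$ is such a degree, by Theorem \ref{collapse}. On the other hand, Corollary \ref{gap} gives, above any totally $\alpha$-c.a.\ degree, a degree that is totally $\alpha^2$-c.a.\ but not totally $\alpha$-c.a. This proves the first part. The second part combines Corollaries \ref{nomaxcor} and \ref{gap}.
\end{proof}

\begin{cor}\label{levels}
Let $\alpha<\beta$ be powers of $\omega$. There is a properly totally $\beta$-c.a.\ degree above $\ba_\alpha$ if and only if $\beta\geq\alpha^\omega$ or $\beta=\alpha^m$ for some finite $m$.
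\end{cor}
\begin{proof}
Theorem \ref{collapse} rules out every $\beta$ with $\alpha^m<\beta<\alpha^{m+1}$. For $m\geq1$, Corollary \ref{gap} gives a degree above $\ba_\alpha$ that is totally $\alpha^{m+1}$-c.a.\ but not totally $\alpha^m$-c.a. By Theorem \ref{collapse}, it is properly totally $\alpha^{m+1}$-c.a. The case $\beta\geq\alpha^\omega$ is the second part of Corollary \ref{gap}.
\end{proof}

\begin{cor}
Let $\alpha$ be a power of $\omega$. Every totally $\alpha$-c.a.\ degree is bounded by properly totally $\beta$-c.a.\ degrees for all powers $\beta>\alpha$ of $\omega$ if and only if $\alpha=\omega$.
\end{cor}
\begin{proof}
If $\alpha=\omega$, apply Corollary \ref{gap} to each $\omega^n$ and to each $\beta\geq\omega^\omega$. If $\alpha\geq\omega^2$, then $\alpha<\alpha\omega<\alpha^2$, so level $\alpha\omega$ does not occur above $\ba_\alpha$.
\end{proof}

\section{Further Study}

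Theorem \ref{main} says exactly which levels can collapse all the way to level $\alpha$. A finer problem is to describe the possible sets of levels above a totally $\alpha$-c.a.\ degree. Corollary \ref{gap} limits the width of the gaps, and Corollary \ref{levels} attains that limit, but the gaps might also fall in other places. For example, we do not know whether every totally $\omega^2$-c.a.\ degree is bounded by a properly totally $\omega^4$-c.a.\ degree.

It would also be interesting to characterize the totally $\omega$-c.a.\ degrees that are bounded by a maximal totally $\omega^n$-c.a.\ degree, and to know whether the answer depends on $n$. The tokens in our construction imitate the bounded jump, so one might look for a characterization in terms of that operator.

\end{document}
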